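\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\widetilde{\mathrm{rk}}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}

\title[A short proof of uniform exponent bounds]{A short proof of the uniform exponent bounds for extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
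It is expected that the number of degree $n$ number fields with discriminant at most $X$ is $O_n(X^C)$ for a constant $C$ independent of $n$. Lemke Oliver proved a bound for extensions with any prescribed Galois group which confirms this for solvable groups and for groups of Lie type with bounded rank, among others. We give a short proof of his general theorem. An extension is recovered from a table of traces, and the tables are counted by Noether normalization. This makes it unnecessary to construct algebraically independent invariants, and one greedy argument then treats all groups of Lie type together.
\end{abstract}

\maketitle

\section{Introduction}

How many number fields of degree $n$ have discriminant at most $X$? The expected order of magnitude is $X$. For large $n$, successive upper bounds of Schmidt \cite{Schmidt}, Ellenberg and Venkatesh \cite{EV}, Couveignes \cite{Couveignes}, and Lemke Oliver and Thorne \cite{LT} have reached $O_n(X^{c(\log n)^2})$. Lemke Oliver \cite{LO} showed that much more can be said once the Galois group is specified. The purpose of this paper is to give a simpler proof of his result.

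For a number field $k$ and a transitive permutation group $G$ of degree $n\geq 2$, write $\mathcal{F}_{n,k}(X;G)$ for the set of degree $n$ extensions $K/k$ inside $\overline{\Q}$ such that $|\Disc(K)|\leq X$ and the Galois group of the normal closure, acting on the $k$-embeddings of $K$, is permutation isomorphic to $G$. The central special case is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LO}}]\label{thm:lie-intro}
Let $G$ be an almost simple group of Lie type and rank $m$, acting faithfully and transitively on $n$ points. For all number fields $k$ and all $X\geq 1$,
\[
\#\mathcal{F}_{n,k}(X;G)\ll_{n,[k:\Q]} X^{Cm},
\]
where $C$ is an absolute constant.
\end{theorem}

The general result is phrased in terms of a quantity $\rk(G)$. For $G$ primitive of degree $n$, it is given by
\[
\rk(G):=\begin{cases}
(\log n)^2 & \text{for $A_n$ and $S_n$ in their natural actions},\\
m & \text{for almost simple classical groups of rank $m$},\\
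1 & \text{for solvable groups, and exceptional or sporadic}\\
 & \quad\text{almost simple groups},\\
1+m/p & \text{for non-solvable affine groups with socle $\F_p^m$},\\
(\log n)^3/\sqrt{n} & \text{otherwise}.
\end{cases}
\]
(The convention for the rank, and the choice made for the few groups under two headings, affect only absolute constants.) A \emph{primitive tower type} of a transitive group $G$ is a sequence $(G_1,\dots,G_s)$ of primitive groups of degree at least $2$ such that $G$ is a transitive subgroup of $G_1\wr\dots\wr G_s$. For imprimitive $G$, we let $\rk(G)$ be the least value of $\max_i\rk(G_i)$ over these sequences.

\begin{theorem}[{\cite[Theorem 1.6]{LO}}]\label{thm:general-intro}
Let $G$ be any transitive permutation group of degree $n$. For all number fields $k$ and all $X\geq 1$,
\[
\#\mathcal{F}_{n,k}(X;G)\ll_{n,[k:\Q]} X^{C\cdot\rk(G)},
\]
where $C$ is an absolute constant.
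\end{theorem}

In particular, the exponent is $O(1)$ for solvable groups, and $O(\log n)$ for primitive groups other than $A_n$ and $S_n$. We prove both theorems in full. The paper \cite{LO} also gives numerical exponents for particular families and explicit implied constants, which we do not attempt to match.

The original proof constructs algebraically independent invariants separately for the linear, symplectic, unitary and orthogonal groups. It uses the Alexander--Hirschowitz theorem, through \cite{LT}, for the symmetric groups, and it carries a negative power of $|\Disc(k)|$ through its estimates in order to pass to towers. Three observations remove all of this.

First, independent invariants need not be exhibited. Ellenberg and Venkatesh \cite[Lemmas 2.2--2.4]{EV} recover a field from traces of products of small integers, and then count the possible traces one at a time. However, if the traces are polynomials in $N$ variables, then Noether normalization shows that $N$ linear combinations of them determine them all, up to bounded ambiguity. It remains only to write down one nonsingular matrix (Theorem \ref{thm:counting}). For $S_n$, a Vandermonde determinant does this, and reproves the $(\log n)^2$ bound. For other groups, any monomial with trivial stabilizer does.

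Second, such a monomial can be found greedily. A base of size $b$ gives one of degree about $b^2/2$. For this reason the solution of Pyber's base size conjecture, which is also quoted in \cite{LO}, yields there only an exponent $O(m^2)$ in Theorem \ref{thm:lie-intro}. We show that degree $O(b)$ suffices when $b\ll\log n$ and every nonidentity element moves a positive proportion of the points (Lemma \ref{lem:greedy}).

Third, no saving in $|\Disc(k)|$ is needed. The root discriminant can only decrease on passing to a subfield, so the exponents in a tower are dominated by a geometric series (Lemma \ref{lem:wreath}).

Several other ideas are borrowed. The use of monomials with trivial stabilizer, and the smaller actions chosen for diagonal and affine groups, come from \cite{LO}. Changing the permutation representation goes back to \cite{EV} and to Bhargava \cite{Bhargava}, who treated the groups in Lemma \ref{lem:product}. Induction on towers is due to Schmidt \cite{Schmidt}, and finite projections of quotient varieties are used to count fields in \cite{EV,Dummit}. In invariant theory, Blum-Smith and Derksen \cite{BD}, extending work of Edidin and Katz \cite{EK}, showed that a spanning set of small degree gives generators of small degree for the field of invariants. This is close in spirit to Theorem \ref{thm:counting}. No result of \cite{LO}, and no earlier bound on the number of fields, is used below. As in \cite{LO}, we rely on the classification of finite simple groups.

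\subsection{Organization}
Section \ref{sec:prelim} lists the group theory we quote and proves two reduction lemmas. Section \ref{sec:counting} contains the counting argument. Groups of Lie type are treated in Section \ref{sec:lie} and the other primitive groups in Section \ref{sec:primitive}. The two theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d=[k:\Q]$, and implied constants without subscripts are absolute. A subscript $G$ permits dependence on a finite group and on the actions and polynomials chosen for it. These choices never depend on $k$. There are finitely many permutation groups of each degree, so in the end a subscript $G$ may be replaced by $n$.

\subsection{Permutation groups}

Let $G$ be a nontrivial permutation group of degree $n$. A \emph{base} is a set of points with trivial pointwise stabilizer, and $b(G)$ is the least size of a base. We write $\mu(G)$ for the least number of points moved by a nonidentity element. We shall use the following published results.

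\begin{enumerate}[(G1)]
\item (O'Nan--Scott; see \cite[Chapter 4]{Cameron}.) A primitive group is almost simple, or affine (contained in $\AGL_m(\F_p)$ acting on $\F_p^m$), or diagonal (with socle $T^s$ for a nonabelian simple group $T$, where $s\geq2$ and $n=|T|^{s-1}$), or contained in $S_u\wr S_r$ acting on $\{1,\dots,u\}^r$ with $u,r\geq 2$.

\item (Liebeck--Saxl \cite[Theorem 2]{LS}.) If $G$ is primitive and $\mu(G)<n/3$, then $A_u^r\leq G\leq S_u\wr S_r$, acting on $r$-tuples of $\ell$-element subsets of $\{1,\dots,u\}$, for some $u\geq5$, $r\geq 1$ and $1\leq \ell\leq u/2$.

\item If $G$ is primitive, then $b(G)\leq 2\log|G|/\log n+24$ \cite[Theorem 1.1]{HLM}. If it is also solvable, then $b(G)\leq 4$ \cite{Seress}.

\item (Babai \cite{Babai}.) A strictly decreasing chain of subgroups of $S_b$ has fewer than $2b$ steps.

\item (See \cite[Chapter 5]{KL}.) A nonabelian simple group $T$ has $|\Out(T)|\ll\log|T|$, and has a proper subgroup of index $O(|T|^{1/2})$. If $T$ is of Lie type and rank $m$ over $\F_q$, then $\log|\Aut(T)|\ll m^2\log q$, and $\log\,[T:H]\gg m\log q$ for all proper subgroups $H$.

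\item (See \cite[Theorem 5.2A]{DM}.) For $u\geq10$, the index of a proper subgroup of $A_u$ is either $u$ or at least $\binom u2$.
\end{enumerate}

\subsection{Geometry of numbers}

Write $\rd(F)=|\Disc(F)|^{1/[F:\Q]}$ for the root discriminant of a number field $F$, and $\|\alpha\|$ for the largest absolute value of a conjugate of $\alpha$. The next lemma is well known; for part (a), see also \cite[Theorem 3.1]{BSTTTZ}.

\begin{lemma}\label{lem:geometry}
Let $F$ and $F'$ be number fields, with $[F:\Q]=D$.
\begin{enumerate}[\upshape (a)]
\item $F$ has a $\Q$-basis of algebraic integers $\alpha$ with $\|\alpha\|\ll_D\rd(F)$.
\item For $H\geq1$, there are $O_D(H^D)$ elements $\alpha\in\mathcal{O}_F$ with $\|\alpha\|\leq H$.
\item $\rd(F)\leq\rd(FF')\leq\rd(F)\rd(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice dual to $\mathcal{O}_F$ is the inverse different. Its nonzero elements have norm at least $|\Disc(F)|^{-1}$ in absolute value, so they satisfy $\|\cdot\|\geq\rd(F)^{-1}$. By Mahler's transference theorem \cite[Chapter VIII]{Cassels}, the first minimum of the dual times the last minimum of the lattice is $O_D(1)$. This gives (a). Part (b) follows by comparing volumes, since distinct algebraic integers satisfy $\|\alpha-\alpha'\|\geq1$.

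For (c), differents multiply in towers, which gives the first inequality. The different of $F'/\Q$ is generated by the elements $f'(\alpha)$, where $\alpha\in\mathcal{O}_{F'}$ generates $F'$ and has minimal polynomial $f$ \cite[III.2.5]{Neukirch}. The minimal polynomial of $\alpha$ over $F$ divides $f$, so $f'(\alpha)$ lies in the different of $FF'/F$. Thus the different of $FF'/F$ divides that of $F'/\Q$, which gives the second inequality.
\end{proof}

\subsection{Towers and changes of representation}

It is convenient to count continuous homomorphisms $\rho\colon\Gamma_k\to G$, surjective or not, where $\Gamma_k=\mathrm{Gal}(\overline{\Q}/k)$. Let $L_\rho$ be the fixed field of $\ker\rho$. It determines $\rho$ up to $O_G(1)$ choices. If $G$ acts on a finite set $\Omega$, let $k_\omega$ be the fixed field of the stabilizer of $\omega\in\Omega$ in $\Gamma_k$, and put
\[
R_\Omega(\rho):=\max_{\omega\in\Omega}\rd(k_\omega).
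\]

\begin{definition}
Let $G$ act faithfully on a set $\Omega$ of size $n$. We say that $G$ \emph{has exponent $a$} on $\Omega$ if
\[
\#\{\rho\colon\Gamma_k\to G \;:\; R_\Omega(\rho)\leq R\}\ll_{G,d}R^{adn}
\]
for all number fields $k$ and all $R\geq1$.
\end{definition}

This property passes to subgroups of $G$. If $G$ is transitive, each $K\in\mathcal{F}_{n,k}(X;G)$ is one of the fields $k_\omega$ for some $\rho$ with $R_\Omega(\rho)=\rd(K)\leq X^{1/dn}$. Hence
\begin{equation}\label{eqn:fields}
G\text{ has exponent }a\quad\Longrightarrow\quad\#\mathcal{F}_{n,k}(X;G)\ll_{G,d}X^a.
\end{equation}

\begin{lemma}\label{lem:wreath}
If $A\leq S_u$ has exponent $a$ and $B\leq S_v$ has exponent $a'$, then $G=A\wr B$, acting on $v$ blocks of size $u$, has exponent $a+a'/u$.
\end{lemma}

\begin{proof}
Let $\rho\colon\Gamma_k\to G$ have $R_\Omega(\rho)\leq R$, and let $\bar\rho\colon\Gamma_k\to B$ be the action on blocks. The field $k_i$ attached to the $i$th block is contained in $k_\omega$ for each $\omega$ in that block, so $\rd(k_i)\leq R$. There are therefore $O_{G,d}(R^{a'dv})$ choices for $\bar\rho$.

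Fix $\bar\rho$, and let $i$ run over representatives of its orbits, so that $\sum_i[k_i:k]=v$. The action of $\Gamma_{k_i}$ on the $i$th block is a homomorphism $\rho_i\colon\Gamma_{k_i}\to A$ whose point fields are among the $k_\omega$. So the number of choices for all the $\rho_i$ is
\[
\ll_{G,d}\prod_iR^{ad[k_i:k]u}=R^{aduv}.
\]
They determine $L_\rho$, which is the normal closure over $k$ of the compositum of the $L_{\rho_i}$. The total is $O_{G,d}(R^{(a+a'/u)duv})$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $G$ be a permutation group on a set $\Omega$ of size $n$, with $\mu(G)\geq n/6$. If $G$ also acts faithfully on a set $\Sigma$, and has exponent $a$ on $\Sigma$, then it has exponent $12a|\Sigma|/n$ on $\Omega$.
\end{lemma}

\begin{proof}
Suppose $R_\Omega(\rho)\leq R$. Since $R_\Sigma(\rho)\leq\rd(L_\rho)$, it is enough to show that $\rd(L_\rho)\ll_{G,d}R^{12}$.

Let $Q$ be the product of the norms of the primes of $k$ that ramify in $L_\rho$ and do not divide $|G|$. Such a prime is tamely ramified, with inertia generated by some $g\neq1$. Let $\omega$ run over representatives of the $\Gamma_k$-orbits on $\Omega$. The prime divides the relative discriminant of $\prod_\omega k_\omega$ to the power $n-\#\{\text{cycles of }g\}$, which is at least $\mu(G)/2\geq n/12$. Hence
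\[
|\Disc(k)|^n\,Q^{n/12}\leq\prod_\omega|\Disc(k_\omega)|\leq R^{dn}.
\]
On the other hand, a prime $\mathfrak{P}$ of $L_\rho$ with ramification index $e$ over $k$ divides the different of $L_\rho/k$ to a power at most $e-1+v_{\mathfrak P}(e)$ \cite[III.2.6]{Neukirch}. As $e$ divides $|G|$, this different divides $|G|$ times the product of the ramified primes of $k$. Taking norms gives
\[
\rd(L_\rho)^d\ll_{G,d}|\Disc(k)|\,Q\leq\big(|\Disc(k)|\,Q^{1/12}\big)^{12}\leq R^{12d}.\qedhere
\]
\end{proof}

\section{Counting extensions by their traces}\label{sec:counting}

Let $G$ be a permutation group on a set $\Omega$ of size $n$. For $r\geq1$, it acts on the polynomial ring $P=\Z[x_{i,\omega}:1\leq i\leq r,\ \omega\in\Omega]$ by $gx_{i,\omega}=x_{i,g\omega}$.

\begin{theorem}\label{thm:counting}
Let $\Sigma$ be a finite set on which $G$ acts faithfully. Let $M=(M_{\sigma,j})$ be a square matrix over $P$, with rows indexed by $\Sigma$ and entries of degree at most $e$. Suppose that $\det M\neq0$, and that $gM_{\sigma,j}=M_{g\sigma,j}$ for all $g,\sigma,j$. Then $G$ has exponent $3re$ on $\Omega$.
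\end{theorem}

\begin{proof}
Let $R_\Omega(\rho)\leq R$. We begin by attaching a point to $\rho$. Call $v\in\overline{\Q}{}^{\,\Omega}$ \emph{equivariant} if $\gamma(v_\omega)=v_{\rho(\gamma)\omega}$ for all $\gamma\in\Gamma_k$ and $\omega\in\Omega$. To give such a vector is to give an element of $k_\omega$ for one $\omega$ in each $\Gamma_k$-orbit. By Lemma \ref{lem:geometry}(a), each $k_\omega$ has a $k$-basis of integers with $\|\cdot\|\ll_{G,d}R$. Extending by zero on the other orbits, we obtain $n$ equivariant vectors $v_1,\dots,v_n$. They form a basis of $\overline{\Q}{}^{\,\Omega}$, because a basis of $k_\omega/k$ has nonzero discriminant.

The substitution $(x_{i,\omega})_\omega=\sum_jc_{ij}v_j$ therefore turns $\det M$ into a nonzero polynomial in the $c_{ij}$ of degree at most $e|\Sigma|$. It is nonzero for some choice of $c_{ij}\in\{0,\dots,e|\Sigma|\}$. This gives a point $\alpha=(\alpha_{i,\omega})$, whose coordinates are algebraic integers, such that
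\begin{equation}\label{eqn:point}
\|\alpha_{i,\omega}\|\ll_{G,d}R,\qquad\det M(\alpha)\neq0,\qquad\gamma(f(\alpha))=(\rho(\gamma)f)(\alpha)
\end{equation}
for all $f\in P$ and $\gamma\in\Gamma_k$. In particular, $\gamma$ sends row $\sigma$ of $M(\alpha)$ to row $\rho(\gamma)\sigma$. The rows are distinct and $G$ is faithful on $\Sigma$, so the entries of $M(\alpha)$ generate $L_\rho$ over $k$.

Next we recover these entries from invariants. Let $D_j$ be the diagonal matrix formed from the $j$th column of $M$, and set
\[
A=M^{\mathsf T}M,\qquad A_j=M^{\mathsf T}D_jM.
\]
The entries of these matrices are the traces $\sum_\sigma M_{\sigma,h}M_{\sigma,i}$ and $\sum_\sigma M_{\sigma,h}M_{\sigma,i}M_{\sigma,j}$. Call them $t_1,\dots,t_J$. They are $G$-invariant and have degree at most $3e$. Since $A^{-1}A_j=M^{-1}D_jM$, the entries in the $j$th column of $M(\alpha)$ are the eigenvalues of $A(\alpha)^{-1}A_j(\alpha)$. Thus $t_1(\alpha),\dots,t_J(\alpha)$ determine $L_\rho$.

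Finally, we count. The algebra $\Q[t_1,\dots,t_J]$ has transcendence degree at most $nr$, the number of variables. By the linear form of Noether normalization \cite[Chapter 5, Exercise 16]{AM}, there are $s\leq nr$ linear combinations $y_1,\dots,y_s$ of the $t_i$ such that every $t_i$ is a root of a monic polynomial over $\Q[y_1,\dots,y_s]$. We may take the combinations to have integer coefficients, and they depend only on $M$. The values $y_1(\alpha),\dots,y_s(\alpha)$ then determine all the $t_i(\alpha)$, and hence $\rho$, up to $O_G(1)$ choices. By \eqref{eqn:point}, each $y_i(\alpha)$ lies in $\mathcal{O}_k$ and satisfies $\|y_i(\alpha)\|\ll_{G,d}R^{3e}$. By Lemma \ref{lem:geometry}(b), there are $O_{G,d}(R^{3ed\cdot nr})$ possibilities for these values.
\end{proof}

We apply the theorem to two matrices.

\begin{corollary}\label{cor:symmetric}
Every permutation group of degree $n\geq2$ has exponent $3\lceil\log_2n\rceil^2$.
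\end{corollary}

\begin{proof}
Take $\Sigma=\Omega$ and $r=\lceil\log_2n\rceil$. For $0\leq j<n$, write $j=\sum_{i=1}^rj_i2^{i-1}$ in binary, and put $M_{\omega,j}=\prod_ix_{i,\omega}^{j_i}$. These entries have degree at most $r$. The substitution $x_{i,\omega}=z_\omega^{2^{i-1}}$ turns $M$ into the Vandermonde matrix $(z_\omega^j)$, so $\det M\neq0$.
\end{proof}

\begin{corollary}\label{cor:monomial}
If a monomial of degree $e$ in $\Z[x_\omega:\omega\in\Omega]$ has trivial stabilizer in $G$, then $G$ has exponent $3e$. In particular, if $G$ has a base of size $b$, then it has exponent $3b(b+1)/2$.
\end{corollary}

\begin{proof}
Let the monomial be $f=\prod_\omega x_\omega^{w_\omega}$. Take $r=1$, $\Sigma=G$ and $M_{g,h}=gh^{-1}f$. The substitution $x_\omega=z^{w_\omega}$ sends $gf$ to $z^{\langle w,gw\rangle}$. For $g\neq1$, the vectors $w$ and $gw$ are distinct and have the same Euclidean length, so $\langle w,gw\rangle<\langle w,w\rangle$. The diagonal term is therefore the only term of top degree in the expansion of $\det M$, and $\det M\neq0$. For the last claim, apply this to $x_{\omega_1}x_{\omega_2}^2\cdots x_{\omega_b}^b$, where $\{\omega_1,\dots,\omega_b\}$ is a base.
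\end{proof}

\section{Bounds for groups of Lie type}\label{sec:lie}

\subsection{Monomials with trivial stabilizer}

It is expensive to give the points of a base distinct exponents. We give them all the same exponent instead, and use further points to break the symmetry that remains.

\begin{lemma}\label{lem:greedy}
Fix $c>0$, and let $n$ be sufficiently large in terms of $c$. If $G$ has degree $n$, with $\mu(G)\geq n/6$ and $b(G)\leq c\log n$, then some monomial of degree $O_c(b(G))$ has trivial stabilizer in $G$.
\end{lemma}

\begin{proof}
Let $B$ be a base of size $b=b(G)$. As $n$ is large, $2b\sqrt n<n/6$. The setwise stabilizer $S$ of $B$ acts faithfully on $B$, so it embeds in $S_b$.

We first make the orbits small. Starting from $S$, and for as long as the current group has an orbit of size greater than $\sqrt n$, pass to the stabilizer of a point in that orbit. The process ends with the pointwise stabilizer $S'$ in $S$ of distinct points $\omega_1,\dots,\omega_u$, and all orbits of $S'$ have size at most $\sqrt n$. Each step divides the order by more than $\sqrt n$, so
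\[
u\leq\frac{2\log b!}{\log n}\leq2c\log b.
\]

We next choose points from distinct $S'$-orbits. Starting from $S'$, and for as long as the current group is nontrivial, choose a point that it moves and that lies in an $S'$-orbit not used so far, and pass to the stabilizer of that point. The groups strictly decrease, so by (G4) fewer than $2b$ points are ever chosen. The used orbits thus cover fewer than $2b\sqrt n<\mu(G)$ points, and a suitable point is always available. We end with a set $\Delta$ of fewer than $2b$ points whose pointwise stabilizer in $S'$ is trivial. Since $\Delta$ meets each $S'$-orbit at most once, its setwise stabilizer in $S'$ is also trivial.

Now put
\[
f=\prod_{\omega\in\Delta}x_\omega\cdot\prod_{\omega\in B}x_\omega^2\cdot\prod_{i=1}^ux_{\omega_i}^{4i}.
\]
The exponent of $x_\omega$ modulo $4$ records whether $\omega\in\Delta$ and whether $\omega\in B$. Its quotient by $4$ records which $\omega_i$, if any, equals $\omega$. An element of $G$ fixing $f$ therefore preserves $B$, fixes each $\omega_i$, and preserves $\Delta$, so it is trivial. Finally, $\deg f\leq4b+2u(u+1)\ll_cb$.
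\end{proof}

\subsection{Application to almost simple groups}

\begin{theorem}\label{thm:lie}
An almost simple group $G$ of Lie type and rank $m$ has exponent $O(m)$ in every faithful transitive action.
\end{theorem}

\begin{proof}
Let $T$ be the socle, $\F_q$ its field of definition, $n$ the degree, and $H$ a point stabilizer. By Corollary \ref{cor:symmetric}, we may assume that $n$ is large. In particular, $T$ is not one of the finitely many groups of Lie type isomorphic to an alternating group. We check the hypotheses of Lemma \ref{lem:greedy}.

By (G2), an element $t\neq1$ of $T$ moves at least a third of the points in any nontrivial primitive action of $T$. Every $T$-orbit is nontrivial, and so maps onto such an action with fibers of equal size. Hence $t$ moves at least $n/3$ points. If $1\neq g\in G$, then $[g,t]$ is a nonidentity element of $T$ for some $t\in T$, since $T$ has trivial centralizer. This commutator moves at most twice as many points as $g$. Thus $\mu(G)\geq n/6$.

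Choose $H_1\geq H$ maximal among the subgroups of $G$ that do not contain $T$, and let $G_1=TH_1$. Then $H_1$ is maximal in $G_1$. It is also core-free, since every nontrivial normal subgroup of $G_1$ contains $T$. So $G_1$ is a primitive group of degree $n_1=[T:T\cap H_1]\leq n$. By (G5), we have $\log n_1\gg m\log q$ and $\log|G_1|\ll m^2\log q$. By (G3), some $O(m)$ conjugates of $H_1$ intersect trivially, and then so do the corresponding conjugates of $H$. Thus $b(G)\ll m\ll\log n$.

Lemma \ref{lem:greedy} and Corollary \ref{cor:monomial} now give the result.
\end{proof}

\section{Bounds for the remaining primitive groups}\label{sec:primitive}

The goal of this section is the following.

\begin{theorem}\label{thm:primitive}
Every primitive group $G$ has exponent $O(\rk(G))$.
\end{theorem}

\subsection{Actions on tuples of subsets}

\begin{lemma}\label{lem:product}
Let $\Omega$ be the set of $r$-tuples of $\ell$-element subsets of $\{1,\dots,u\}$, where $1\leq\ell\leq u/2$ and $(\ell,r)\neq(1,1)$. Put $n=|\Omega|$. Then $S_u\wr S_r$ has exponent $O((\log n)^2/\sqrt n)$ on $\Omega$.
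\end{lemma}

\begin{proof}
The group acts faithfully on $\Sigma=\{1,\dots,u\}\times\{1,\dots,r\}$, and we may regard the elements of $\Omega$ as subsets of $\Sigma$. For each $\sigma\in\Sigma$, there are $\omega,\omega'\in\Omega$ with $\omega\setminus\omega'=\{\sigma\}$. Then $k_\sigma\subseteq k_\omega k_{\omega'}$, so $R_\Sigma(\rho)\leq R_\Omega(\rho)^2$ by Lemma \ref{lem:geometry}(c). Applying Corollary \ref{cor:symmetric} on $\Sigma$, we obtain the exponent $6\lceil\log_2ur\rceil^2ur/n$ on $\Omega$. Finally, $ur\leq3\sqrt n$, because $n\geq u^r$ if $r\geq2$ and $n\geq\binom u2$ if $r=1$.
\end{proof}

\subsection{Diagonal groups and alternating socles}

\begin{lemma}\label{lem:diagonal}
Let $G$ be primitive of degree $n$, with $\mu(G)\geq n/3$ and $A_n\not\leq G$. Suppose that $G$ is diagonal, or is almost simple with socle $A_u$ for some $u\geq10$. Then $G$ has exponent $O((\log n)^3/\sqrt n)$.
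\end{lemma}

\begin{proof}
By Corollary \ref{cor:symmetric} and Lemma \ref{lem:swap}, it suffices to find a faithful action of $G$ on $O(\sqrt n\log n)$ points.

If the socle is $A_u$, then $G$ acts faithfully on $u$ points. The socle is transitive on the $n$ points, and $n\neq u$ because $A_n\not\leq G$. So $n\geq\binom u2$ by (G6), and $u\ll\sqrt n$.

If $G$ is diagonal with socle $T^s$, then the socle has trivial centralizer, so $G$ embeds in $\Aut(T^s)=\Aut(T)\wr S_s$. The group $\Aut(T)$ acts faithfully on the cosets of any proper subgroup of $T$. By (G5), it follows that $G$ acts faithfully on $O(s|T|^{1/2}\log|T|)$ points. This is enough, since $n=|T|^{s-1}$ with $s\geq2$.
\end{proof}

\subsection{Affine groups}

\begin{lemma}\label{lem:affine}
The group $\AGL_m(\F_p)$ has exponent $O(1+m/p)$ on $\F_p^m$.
\end{lemma}

\begin{proof}
The group $\AGL_1(\F_p)$ has a base of size $2$, so it has exponent $9$ by Corollary \ref{cor:monomial}. Suppose now that $m\geq2$, and put $n=p^m$.

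The group $\AGL_m(\F_p)$ acts faithfully on the set $\Sigma$ of affine hyperplanes. These fall into $v=(p^m-1)/(p-1)$ parallel classes of size $p$, so $|\Sigma|\leq2n$. The classes are permuted through the transitive action of $\PGL_m(\F_p)$ on the dual projective space. This action has exponent $O(m)$, by Theorem \ref{thm:lie} when $\PGL_m(\F_p)$ is almost simple, and by Corollary \ref{cor:symmetric} in the two remaining cases, where $v\leq4$.

Choose a linear form defining each class, and label the hyperplanes in the class by its values. Affine maps change these labels by affine maps of $\F_p$. So the action on $\Sigma$ embeds $\AGL_m(\F_p)$ in $\AGL_1(\F_p)\wr\PGL_m(\F_p)$, and it has exponent $9+O(m/p)$ by Lemma \ref{lem:wreath}. A nonidentity affine map fixes at most $n/2$ points of $\F_p^m$, so Lemma \ref{lem:swap} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:primitive}}

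Corollary \ref{cor:symmetric} treats $A_n$ and $S_n$. It also treats any finite collection of primitive groups, since $\rk(G)>0$. This disposes of the almost simple groups whose socle is sporadic or is $A_u$ with $u<10$.

If $G$ is solvable, it has exponent $30$ by (G3) and Corollary \ref{cor:monomial}. If $G$ is almost simple of Lie type, we use Theorem \ref{thm:lie}, noting that exceptional groups have rank at most $8$. If $G$ is affine and not solvable, we use Lemma \ref{lem:affine}.

For every remaining group, $\rk(G)=(\log n)^3/\sqrt n$. By (G1) and (G2), such a group either lies in one of the groups of Lemma \ref{lem:product} or satisfies the hypotheses of Lemma \ref{lem:diagonal}. In both cases it has exponent $O((\log n)^3/\sqrt n)$. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lie-intro}}
Combine Theorem \ref{thm:lie} with \eqref{eqn:fields}. \qed

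\subsection{Proof of Theorem \ref{thm:general-intro}}
Choose a primitive tower type $(G_1,\dots,G_s)$ with $\max_i\rk(G_i)=\rk(G)$, taking $s=1$ and $G_1=G$ if $G$ is primitive. Let $n_i\geq2$ be the degree of $G_i$. By Theorem \ref{thm:primitive}, each $G_i$ has exponent $C_0\rk(G)$, where $C_0$ is absolute. By repeated use of Lemma \ref{lem:wreath}, the group $G_1\wr\dots\wr G_s$ has exponent
\[
C_0\rk(G)\left(1+\frac1{n_1}+\frac1{n_1n_2}+\dots+\frac1{n_1\cdots n_{s-1}}\right)\leq2C_0\rk(G).
\]
The same holds for its subgroup $G$. By \eqref{eqn:fields}, the theorem follows with $C=2C_0$. \qed

\end{document}
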